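\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}
\newcommand{\FY}{\operatorname{FY}}
\newcommand{\SFY}{\operatorname{SFY}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\CH}{\operatorname{CH}}

\title[Explicit K\"ahler algebras for posets]{Explicit K\"ahler algebras for all posets and\\ an obstruction to extending matroid Chow rings}
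\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schweitzer and Vecchi proved that the Chow polynomial of a weakly ranked poset is the Hilbert series of some algebra with the K\"ahler package. We define such an algebra by a closed formula. It is a quotient of a Stanley--Reisner ring, it has the Feichtner--Yuzvinsky monomials as a basis, the automorphisms of the poset act on it, and it satisfies the mixed Hodge--Riemann relations on an explicit cone. Ferroni, Matherne and Vecchi conjectured that a combinatorial ring for posets can be chosen to generalize the Chow ring of a matroid. We make the word ``combinatorial'' precise in two ways, both satisfied by our construction, and show that in either sense the conjecture holds in rank at most four and fails in every higher rank. We also improve the Macaulay bounds on Chow polynomials to bounds with optimal leading constants.
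\end{abstract}

\maketitle

\section{Introduction}

The Chow ring $\CH(L)$ of a geometric lattice $L$ was defined by Feichtner and Yuzvinsky \cite{FY}, and Adiprasito, Huh and Katz proved that it has the K\"ahler package \cite{AHK}. Pagaria and Pezzoli extended this to polymatroids \cite{PP}. The Hilbert series of $\CH(L)$ extends much further: Ferroni, Matherne and Vecchi attach a \emph{Chow polynomial} $H_P(t)$ to every finite, bounded, weakly ranked poset $P$ \cite{FMV}. They conjectured that it is always the Hilbert series of a combinatorial ring which has Poincar\'e duality and the strong Lefschetz property and which generalizes $\CH(L)$; see \cite[Section 4.6]{FMV} and the account in \cite[Section 2.3]{SV}.

The closest result is due to Schweitzer and Vecchi \cite[Theorem 1.1 and Corollary 1.2]{SV}. They construct a monomial order ideal $\SFY$ which shows that the coefficients of $H_P$ form an $\SI$-sequence. The $g$-theorem then provides a K\"ahler algebra with Hilbert series $H_P$. That algebra is obtained from the coefficients alone, so it comes with no generators indexed by $P$ and no action of the automorphisms of $P$.

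We construct an algebra from the poset itself. Let $P$ have weak rank $n\geq3$ (for $n\leq2$ the Chow polynomial depends only on $n$), and let $S_P=\bR[x_p\mid p\in P\setminus\{\zero\}]$. Put $\theta=n^{-n}$ and let $w$ be the least prime greater than $n^{n^2}$. Let $Z$ be the set of exponent vectors of $\SFY$, recalled in Definition \ref{def:Z}. For $a\in Z$ and $f\in S_P$, let $f(a)$ be the value of $f$ at the point
\begin{equation}\label{eq:points}
x_{\one}=-1,\qquad x_p=\theta^{a_{>p}}(1-\theta^{a_p})\quad(p\neq\one),\qquad\text{where } a_{>p}=\sum_{p<q<\one}a_q.
\end{equation}
For a form $f$ of degree $n-1$ define
\begin{equation}\label{eq:deg}
\deg_P(f)=\sum_{c\in Z}w^{|c|}\sum_{a\leq c}(-1)^{|a|}\binom{c}{a}f(a).
\end{equation}
Here $|a|=\sum_pa_p$, $\binom ca=\prod_p\binom{c_p}{a_p}$, and vectors are compared coordinatewise.

\begin{theorem}\label{thm:main1}
The Gorenstein quotient $A(P)$ of $S_P$ with degree map \eqref{eq:deg} has the following properties.
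\begin{enumerate}
\item[(i)] The Feichtner--Yuzvinsky monomials form a basis of $A(P)$, so its Hilbert series is $H_P$. Moreover, $x_px_q=0$ whenever $p$ and $q$ are incomparable.
\item[(ii)] $A(P)$ has the mixed K\"ahler package with respect to an open convex cone containing $\omega=-\sum_{p>\zero}x_p$.
\item[(iii)] The family $P\mapsto A(P)$ is an enumerative and local Chow theory. In particular, the automorphisms of $P$ act on $A(P)$, permuting the basis and fixing $\omega$.
\end{enumerate}
\end{theorem}

The terms in (iii) are defined in Section \ref{sec:theories}. A \emph{Chow theory} assigns to each $P$, compatibly with isomorphisms, a Gorenstein quotient of $S_P$ with Hilbert series $H_P$. It is \emph{enumerative} if the degrees of monomials are given by a rational expression in numbers of configurations in $P$, such as numbers of chains or values of the M\"obius function. It is \emph{local} if it is compatible with passing to upper sets.

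The proof of Theorem \ref{thm:main1} does not use the $g$-theorem. The theorem gives everything in the conjecture except agreement with $\CH(L)$ on geometric lattices. Agreement can be forced by a case distinction: take $\CH(P)$ if $P$ is a geometric lattice and $A(P)$ otherwise. This is again a Chow theory with the K\"ahler package and the Feichtner--Yuzvinsky basis. What remains of the conjecture is therefore whether a single rule can do the same. Our second result decides this for enumerative rules and for local rules. We write $B_n$ for the Boolean lattice.

\begin{theorem}\label{thm:main2}
Let $n\geq3$.
\begin{enumerate}
\item[(i)] If $n\leq4$, there is an enumerative and local Chow theory on all posets of weak rank $n$ which has the K\"ahler package and equals $\CH(L)$ on every geometric lattice $L$.
\item[(ii)] If $n\geq5$, let $A$ be a Chow theory on the ranked atomistic lattices of rank $n$ which is enumerative or local. Then $A(B_n)$ and $\CH(B_n)$ are not isomorphic as graded algebras with an action of $\fS_n$.
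\item[(iii)] If $n\geq5$, no local Chow theory $A$ on the Cohen--Macaulay posets of rank $n$ satisfies $A(B_n)=\CH(B_n)$.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) assume no Lefschetz property. The conjecture does not come with a definition of ``combinatorial'', and the two definitions used here are ours. Proposition \ref{prop:onepoint} gives a further obstruction which needs neither of them.

Lastly, we strengthen the numerical statement of \cite[Theorem 1.1]{SV}. Write $H_P(t)=\sum h_kt^k$ and $g_k=h_k-h_{k-1}$.

\begin{theorem}\label{thm:main3}
Let $P$ have weak rank $n$ and let $1\leq k<r=\lfloor(n-1)/2\rfloor$. Then
\[
g_{k+1}\leq\binom{r}{k+1}\binom{r}{k}^{-1-1/k}g_k^{1+1/k}+kg_k.
\]
For every $n$ and $k$, the coefficient of $g_k^{1+1/k}$ is optimal, even for ranked posets.
\end{theorem}

Several of our ingredients are known. The order ideal $Z$ is that of \cite{SV}, and it arises from symmetric chain decompositions like those in \cite{ANR}. The points \eqref{eq:points} form a distraction of a monomial ideal in the sense of \cite{BCR}. Gorenstein quotients of coordinate rings of points were studied by Boij \cite{Boij}, and Altafi \cite{Altafi} used them, with generic weights, to realize every $\SI$-sequence by an algebra with the strong Lefschetz property. What is new in Theorem \ref{thm:main1} is the choice of points and weights, which makes the Hodge--Riemann relations and the monomial basis hold for all posets of a given rank at once.

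Section \ref{sec:background} contains the definitions, and Section \ref{sec:interpolation} proves two interpolation lemmas. Theorems \ref{thm:main1}, \ref{thm:main2} and \ref{thm:main3} are proved in Sections \ref{sec:main1}, \ref{sec:main2} and \ref{sec:growth}, respectively.

\section{Background}\label{sec:background}

Throughout, $n\geq3$, $d=n-1$ and $r=\lfloor d/2\rfloor$.

\subsection{Standard graded algebras}
Let $S$ be a real polynomial ring and $\deg\colon S_d\to\bR$ a nonzero linear map. The forms $f\in S_k$ with $\deg(fS_{d-k})=0$, together with all forms of degree greater than $d$, span an ideal. We call the quotient $A$ the \emph{Gorenstein quotient} with degree map $\deg$. It has Poincar\'e duality: the pairings $A_k\times A_{d-k}\to\bR$ are perfect. Every graded quotient of $S$ with Poincar\'e duality and top degree $d$ arises in this way.

\begin{definition}
The algebra $A$ has the \emph{mixed K\"ahler package} with respect to $\cK\subseteq A_1$ if the following holds for all $k\leq r$ and $\ell_0,\ldots,\ell_{d-2k}\in\cK$, with $\mu=\ell_1\cdots\ell_{d-2k}$. Multiplication by $\mu$ is an isomorphism $A_k\to A_{d-k}$, and $(-1)^k\deg(\mu f^2)>0$ for every nonzero $f\in A_k$ with $\ell_0\mu f=0$. The \emph{K\"ahler package} is the case where $\cK$ is a single element.
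\end{definition}

\subsection{Chow polynomials}
All posets are finite and bounded. They carry a \emph{weak rank function}, that is, a strictly increasing map $\rho\colon P\to\bN$ with $\rho(\zero)=0$ and $\rho(\one)=n$. Isomorphisms are required to preserve $\rho$. The poset is \emph{ranked} if $\rho$ increases by one along every cover relation. We put $\bar P=P\setminus\{\zero,\one\}$ and $\alpha=-x_{\one}$.

The \emph{Feichtner--Yuzvinsky monomials}, or FY monomials, are
\[
x_{p_1}^{e_1}\cdots x_{p_s}^{e_s},\qquad \zero=p_0<p_1<\cdots<p_s\leq\one,\qquad 1\leq e_i<\rho(p_i)-\rho(p_{i-1}).
\]
Let $\FY^k$ be the set of those of degree $k$. By \cite[Theorem 4.1]{FMV}, the Chow polynomial has coefficients $h_k=h_k(P)=|\FY^k|$, and we take this as its definition.

For a geometric lattice $L$, the ring $\CH(L)$ is the quotient of $S_L$ by the products $x_px_q$ with $p,q$ incomparable and the sums $\sum_{q\geq e}x_q$ with $e$ an atom. By \cite{FY} the FY monomials form a basis, and
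\begin{equation}\label{eq:FY}
x_p\Big(\sum_{u\geq q}x_u\Big)^{\rho(q)-\rho(p)}=0\qquad\text{for } p<q,\text{ with the convention } x_{\zero}=1.
\end{equation}
By \cite{AHK} it has Poincar\'e duality. We normalize its degree map by $\deg(\alpha^d)=1$.

\subsection{A monomial order ideal}
\begin{definition}[\cite{SV}]\label{def:Z}
Let $Z=Z(P)$ be the set of $a\in\bN^{\bar P}$ whose support is a chain $p_1<\cdots<p_s$, possibly empty, such that, with $p_0=\zero$,
\[
a_{p_i}\leq\rho(p_i)-\rho(p_{i-1})-1\quad\text{and}\quad a_{p_i}\leq n-\rho(p_i)-2a_{>p_i}\qquad(1\leq i\leq s).
\]
We write $Z_k$ and $Z_{\leq k}$ for the elements with $|a|=k$ and $|a|\leq k$.
\end{definition}

Lowering coordinates can only weaken these conditions, so $Z$ is an order ideal. Adding the two conditions for $i=1$ gives $2|a|\leq n-1$, so $Z=Z_{\leq r}$.

\subsection{Chow theories}\label{sec:theories}
Let $\cP$ be a class of posets of weak rank $n$.

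\begin{definition}
A \emph{Chow theory} on $\cP$ is a family of maps $\deg_P\colon(S_P)_d\to\bR$, for $P\in\cP$, which is invariant under isomorphisms and whose Gorenstein quotients $A(P)$ have Hilbert series $H_P$.
\end{definition}

The \emph{pattern} of a tuple of elements of $P$ records the weak rank of each entry and all relations $\leq$ among the entries. For a pattern $\pi$ of length $d+k$, where $k\geq0$, let $\#_\pi(P;p_1,\ldots,p_d)$ be the number of $(q_1,\ldots,q_k)\in P^k$ such that $(p_1,\ldots,p_d,q_1,\ldots,q_k)$ has pattern $\pi$. A \emph{counting function} is a real polynomial in finitely many of the $\#_\pi$.

\begin{definition}
A Chow theory is \emph{enumerative} if there are counting functions $\Phi$ and $\Psi$, with $\Psi$ nowhere zero on $\cP$, such that
\[
\deg_P(x_{p_1}\cdots x_{p_d})=\frac{\Phi(P;p_1,\ldots,p_d)}{\Psi(P;p_1,\ldots,p_d)}\qquad\text{for all } P\in\cP \text{ and } p_1,\ldots,p_d\in P\setminus\{\zero\}.
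\]
\end{definition}

Such a formula may distinguish cases according to the pattern of $(p_1,\ldots,p_d)$. Since $n$ is fixed, it may also use flag numbers, M\"obius numbers, and coefficients of characteristic or Chow polynomials, of $P$ or of any interval with endpoints among $\zero,p_1,\ldots,p_d,\one$.

\begin{definition}
An \emph{upper subposet} of $P$ is a subposet $Q=\{\zero\}\cup U$, with the induced weak rank, where $U\subseteq P\setminus\{\zero\}$ is a nonempty upper set. A Chow theory is \emph{local} if, whenever $P$ and its upper subposet $Q$ lie in $\cP$,
\begin{enumerate}
\item[(L1)] $\deg_P$ restricts to $\deg_Q$ on $S_Q\subseteq S_P$, and
\item[(L2)] every form of degree at most $r$ which vanishes in $A(Q)$ also vanishes in $A(P)$.
\end{enumerate}
\end{definition}

For example, a theory is local if $x_q\mapsto x_q$ defines ring maps $A(Q)\to A(P)$ preserving the degree maps. Both definitions are modeled on $\CH(L)$. There one computes the degree of a monomial by repeatedly using \eqref{eq:FY} to replace variables by sums of higher variables. The result is a weighted count of configurations in the upper set generated by the support of the monomial.

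\section{Interpolation on the order ideal}\label{sec:interpolation}

Let $V_k$ be the space of functions on $Z$ obtained by evaluating forms of degree $k$ at the points \eqref{eq:points}. For $p<\one$ put $z_p=-\sum_{q>p}x_q$. The support of $a\in Z$ is a chain, so the sum telescopes and
\begin{equation}\label{eq:z}
z_p(a)=\theta^{a_{>p}}.\qquad\text{In particular,}\quad\omega(a)=z_{\zero}(a)=\theta^{|a|}.
\end{equation}

\begin{lemma}\label{lem:newton}
Restriction is an isomorphism from $V_k$ to the space of all functions on $Z_{\leq k}$. If $f\in V_k$ takes values in $\bZ[\theta]$ on $Z_{\leq k}$, then it does so on $Z$. For all $f\in V_k$ and $b\in Z$,
\begin{equation}\label{eq:bound}
|f(b)|\leq n^r\max\{|f(a)| : a\leq b,\ |a|\leq k\}.
\end{equation}
\end{lemma}

\begin{proof}
For $a\in\bN^{\bar P}$ define
\[
\phi_a=\prod_{p\in\bar P}\ \prod_{0\leq i<a_p}\big((1-\theta^i)z_p-x_p\big).
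\]
In a lexicographic order with $x_p\succ x_q$ for $p<q$, the leading monomial of $\phi_a$ is $x^a$. Hence the forms $\phi_a\alpha^{k-|a|}$ with $|a|\leq k$ are a basis of $(S_P)_k$.

By \eqref{eq:z}, the factor indexed by $(p,i)$ has the value $\theta^{b_{>p}}(\theta^{b_p}-\theta^i)$ at $b\in Z$. Thus $\phi_a(b)\neq0$ if and only if $a\leq b$. In particular $\phi_a$ vanishes on $Z$ when $a\notin Z$. So $V_k$ is spanned by the functions $E_a=\phi_a/\phi_a(a)$ with $a\in Z_{\leq k}$. For $a\leq b$ we have, in terms of Gaussian binomial coefficients,
\[
E_a(b)=\prod_p\theta^{a_p(b_{>p}-a_{>p})}\binom{b_p}{a_p}_{\!\theta}\in\bZ[\theta],\qquad 0<E_a(b)\leq\binom ba.
\]
The matrix $(E_a(b))_{a,b\in Z_{\leq k}}$ is unitriangular over $\bZ[\theta]$, which proves the first two claims.

For \eqref{eq:bound} we may assume $|b|>k$. For $1\leq j\leq r$ we have $(1+1/n)^j+n^{-j}\leq\exp(1/2)+1/3<2$, and therefore
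\begin{equation}\label{eq:numeric}
1+\sum_{i<j}\binom ji n^i=1+(n+1)^j-n^j\leq n^j.
\end{equation}
Write $f=\sum_{|a|\leq k}\lambda_aE_a$ and let $C$ be the maximum in \eqref{eq:bound}. We have $\lambda_a=f(a)-\sum_{a'<a}\lambda_{a'}E_{a'}(a)$, and $\sum_{|a'|=i}\binom{a}{a'}=\binom{|a|}{i}$. By induction and \eqref{eq:numeric}, $|\lambda_a|\leq n^{|a|}C$ for all $a\leq b$ with $|a|\leq k$. Hence $|f(b)|\leq C\sum_{i<|b|}\binom{|b|}{i}n^i\leq n^rC$.
\end{proof}

The prime $w$ does not divide $n$, so we may reduce $\bZ[\theta]$ modulo $w$. In $\bF_w$ we have $\theta\neq0$, and $\theta^i\neq1$ for $1\leq i\leq n$ because $0<n^{ni}-1<w$. The induction in the next proof follows the recursion for symmetric chains in \cite[Section 3]{SV}.

\begin{lemma}\label{lem:FY}
Let $0\leq k\leq d$. The matrix $(f(a))$, with rows $f\in\FY^k$ and columns $a\in Z_{\leq\min(k,d-k)}$, is square and invertible modulo $w$.
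\end{lemma}

\begin{proof}
We work over $\bF_w$ and first prove a statement about boxes. Let $m_1,\ldots,m_{s+1}\in\bN$ have sum $M\leq d$. Let $T$ be the set of $v\in\bN^s$ with
\[
v_i\leq m_i\quad\text{and}\quad v_i\leq m_{s+1}+\sum_{i<l\leq s}(m_l-2v_l)\qquad(1\leq i\leq s).
\]
Put $\xi_{s+1}(v)=1$ and $\xi_i(v)=(1-\theta^{v_i+1})\prod_{i<l\leq s}\theta^{v_l+1}$ for $i\leq s$.

\emph{Claim.} For every integer $\kappa$, consider the matrix $\big(\prod_i\xi_i(v)^{u_i}\big)$. Its rows are the $u\in\bN^{s+1}$ with $u_i\leq m_i$ and $|u|=\kappa$, and its columns are the $v\in T$ with $|v|\leq\min(\kappa,M-\kappa)$. This matrix is square and invertible (possibly empty).

We use induction on $s$. For $s=0$ the matrix is $(1)$ if $0\leq\kappa\leq M$, and it is empty otherwise. Let $s\geq1$. The elements $\eta_j=1-\theta^{j+1}$, for $0\leq j\leq M$, are distinct and nonzero, and $\xi_s(v)=\eta_{v_s}$.

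Fix $u_1,\ldots,u_{s-1}$, and hence $e=u_s+u_{s+1}$. The exponent $u_s$ runs through the values $u^*+j$, where
\[
u^*=\max(0,e-m_{s+1}),\qquad 0\leq j\leq\min(m_s,\,m_{s+1},\,e,\,m_s+m_{s+1}-e).
\]
By invertible row operations we replace the factor $\xi_s^{u^*+j}$ by $\xi_s^{u^*}\prod_{i<j}(\xi_s-\eta_i)$. The new factor is zero on the columns with $v_s<j$ and is a nonzero constant on those with $v_s=j$. The matrix is now block triangular, with one diagonal block for each $0\leq j\leq\min(m_s,m_{s+1})$.

The rows of block $j$ are indexed by $(u_1,\ldots,u_{s-1},e-j)$, where $0\leq e-j\leq m_s+m_{s+1}-2j$. Up to scaling its rows, this block is the matrix of the Claim for
\[
(m_1,\ldots,m_{s-1},\,m_s+m_{s+1}-2j),\qquad \kappa'=\kappa-j,\qquad M'=M-2j.
\]
Indeed, the conditions on $(v_1,\ldots,v_{s-1})$ agree, and $\min(\kappa',M'-\kappa')=\min(\kappa,M-\kappa)-j$. This proves the Claim.

We return to the lemma. For $p\in\bar P$ we have $x_p(a)=0$ when $a_p=0$. So the matrix is block triangular with respect to supports in $\bar P$. A support $p_1<\cdots<p_s$ can occur only if all $m_i=\rho(p_i)-\rho(p_{i-1})-2$ are nonnegative. Put $m_{s+1}=n-\rho(p_s)-1$, so that $M=d-2s$, and put $\kappa=k-s$. The rows with this support are the monomials $x_{\one}^{u_{s+1}}\prod_{i\leq s}x_{p_i}^{u_i+1}$, and the columns are given by $a_{p_i}=v_i+1$, with $u$ and $v$ exactly as in the Claim. The block differs from the matrix of the Claim by the signs $(-1)^{u_{s+1}}$ on the rows and the nonzero factors $\prod_{i\leq s}\xi_i(v)$ on the columns.
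\end{proof}

In particular $|Z_k|=g_k$ for $k\leq r$, as was shown in \cite{SV}.

\section{Proof of Theorem \ref{thm:main1}}\label{sec:main1}

Exchanging the sums in \eqref{eq:deg} gives
\[
\deg_P(f)=\sum_{a\in Z}(-1)^{|a|}N_af(a),\qquad N_a=\sum_{c\in Z,\ c\geq a}\binom caw^{|c|}>0.
\]
Each weight controls the sum of all the weights above it, however large $P$ is:
\begin{equation}\label{eq:weights}
\sum_{b\geq a}N_b\leq\sum_{b\geq a}\binom baN_b=\sum_{c\geq a}\binom ca2^{|c|-|a|}w^{|c|}\leq2^rN_a,
\end{equation}
where $b$ and $c$ range over $Z$. Consider the open convex cone
\[
\cK=\{\ell\in V_1 : \ell>0 \text{ on } Z,\text{ and } \ell(b)<n\theta\,\ell(a)\text{ for all } a<b\text{ in }Z\}.
\]
It contains $\omega$ by \eqref{eq:z}.

\begin{proposition}\label{prop:signature}
Let $k\leq r$ and let $\mu$ be a product of $d-2k$ elements of $\cK$. The bilinear form $\langle f,f'\rangle_\mu=\deg_P(\mu ff')$ on $V_k$ is nondegenerate. Its positive and negative indices are the numbers of $a\in Z_{\leq k}$ with $|a|$ even and odd, respectively.
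\end{proposition}

\begin{proof}
By Lemma \ref{lem:newton}, $\|f\|^2=\sum_{|a|\leq k}N_a\mu(a)f(a)^2$ defines a norm on $V_k$. Write
\[
\langle f,f\rangle_\mu=\sum_{|a|\leq k}(-1)^{|a|}N_a\mu(a)f(a)^2+R(f),
\]
where $R(f)$ is the contribution of the points $b\in Z$ with $|b|>k$. We claim that $|R(f)|<\|f\|^2$ for $f\neq0$.

If $k=r$, then $R=0$. If $k<r$, then $\mu$ has at least two factors, so $\mu(b)\leq(n\theta)^2\mu(a)$ for $a<b$. By \eqref{eq:bound} and \eqref{eq:weights},
\begin{align*}
|R(f)|&\leq n^{2r}\sum_{|b|>k}N_b\,\mu(b)\sum_{a<b,\ |a|\leq k}f(a)^2\\
&\leq n^{2r}(n\theta)^2\sum_{|a|\leq k}\mu(a)f(a)^2\sum_{b>a}N_b\ \leq\ 2^rn^{2r}(n\theta)^2\|f\|^2.
\end{align*}
Since $(n\theta)^2=n^{-2d}\leq n^{-4r}$, the claim follows.

Let $V^+$ (respectively $V^-$) consist of the $f\in V_k$ whose restriction to $Z_{\leq k}$ is supported where $|a|$ is even (respectively odd). Then $V_k=V^+\oplus V^-$. By the claim, the form is positive definite on $V^+$ and negative definite on $V^-$.
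\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Write $A=A(P)$. A form that vanishes on $Z$ is zero in $A$. This applies to $x_px_q$ for incomparable $p$ and $q$. Conversely, let $f$ be a form of degree $k\leq r$ which does not vanish on $Z$. By Proposition \ref{prop:signature} there is a form $f'$ with $\deg_P(\omega^{d-2k}ff')\neq0$. Hence
\begin{equation}\label{eq:AV}
A_k=V_k\qquad\text{for } k\leq r.
\end{equation}

(i) For $k\leq r$, the set $\FY^k$ is a basis of $A_k$ by \eqref{eq:AV} and Lemmas \ref{lem:newton} and \ref{lem:FY}. Let $r<k\leq d$ and $j=d-k\leq r$. For $a\in Z_{\leq j}$, let $\delta_a\in V_j$ be the function whose restriction to $Z_{\leq j}$ is the indicator of $a$. These functions form a basis of $A_j$ and take values in $\bZ[\theta]$. Since $N_b\in w^{|b|}(1+w\bZ)$ for all $b\in Z$, every $f\in\FY^k$ satisfies
\[
w^{-|a|}\deg_P(f\delta_a)\equiv(-1)^{|a|}f(a)\pmod{w\bZ[\theta]}.
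\]
By Lemma \ref{lem:FY}, the matrix $(\deg_P(f\delta_a))$ is square and nonsingular. By Poincar\'e duality, $\FY^k$ is a basis of $A_k$.

(ii) Let $\ell_0,\ldots,\ell_{d-2k}\in\cK$ and $\mu=\ell_1\cdots\ell_{d-2k}$. By Proposition \ref{prop:signature}, multiplication by $\mu$ is injective on $A_k$, hence an isomorphism onto $A_{d-k}$. For $k=0$ the proposition also gives $\deg_P(\mu)>0$.

For $k\geq1$, multiplication by $\ell_0$ pulls $\langle\,,\rangle_\mu$ back to the nondegenerate form $\langle\,,\rangle_{\ell_0^2\mu}$ on $A_{k-1}$. Thus $A_k$ is the orthogonal direct sum of $\ell_0A_{k-1}\cong A_{k-1}$ and its orthogonal complement. By Poincar\'e duality this complement is the kernel of $\ell_0\mu$. Subtracting the indices given by Proposition \ref{prop:signature} in degrees $k$ and $k-1$, we find that the form on the kernel is definite of sign $(-1)^k$.

(iii) Formula \eqref{eq:deg} is invariant under isomorphisms, so it defines a Chow theory by (i). Each $c\in Z_k$ is the exponent vector of $x_{q_1}\cdots x_{q_k}$ for a unique multichain $q_1\leq\cdots\leq q_k$. The pattern of $(p_1,\ldots,p_d,q_1,\ldots,q_k)$ determines whether a tuple $(q_1,\ldots,q_k)$ arises in this way. It also determines the term of \eqref{eq:deg} indexed by $c$ for $f=x_{p_1}\cdots x_{p_d}$. As $k\leq r$, the degree is a fixed linear combination of finitely many $\#_\pi$. So the theory is enumerative.

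Let $Q$ be an upper subposet of $P$. Then $Z(Q)$ consists of the elements of $Z(P)$ supported on $Q$. For $f\in S_Q$ and $a\in Z(P)$, we have $a|_Q\in Z(Q)$ and $f(a)=f(a|_Q)$ by \eqref{eq:points}. Together with \eqref{eq:AV}, this gives (L2). If $c_p>0$ for some $p\notin Q$, then the inner sum in \eqref{eq:deg} has the factor $\sum_i(-1)^i\binom{c_p}{i}=0$. Only the terms with $c\in Z(Q)$ remain, which gives (L1).
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:main2}

\subsection{Rank at most four}
\begin{proof}[Proof of Theorem \ref{thm:main2}\,(i)]
For each $e$ of weak rank one, substitute $-\sum_{q>e}x_q$ for $x_e$. It remains to define $\deg_P$ on monomials in $\alpha$ and the $x_p$ with $2\leq\rho(p)<n$. There are $h_1$ such variables.

For $n=3$, put $\deg_P(\alpha^2)=1$ and $\deg_P(x_p^2)=-1$, and give all other monomials degree zero. The Hilbert series is $1+h_1t+t^2$, and the K\"ahler package holds for $\ell=\alpha$.

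For $n=4$, let $p$ and $q$ denote elements of weak rank $2$ and $3$, respectively. Let $\nu_p$ be the number of such $q$ above $p$. Put
\begin{gather*}
\deg_P(\alpha^3)=\deg_P(x_q^3)=1,\qquad \deg_P(x_p^3)=2(\nu_p-1),\\
\deg_P(\alpha x_p^2)=-1,\qquad\deg_P(x_qx_p^2)=-1\quad\text{if } p<q,
\end{gather*}
and give all other monomials degree zero. For $\ell=\alpha-\varepsilon\sum_qx_q$, the form $\deg_P(\ell ff')$ is diagonal in the basis $\alpha,x_q,x_p$, with entries $1$, $-\varepsilon$ and $-1+\varepsilon\nu_p$. For small $\varepsilon>0$ it is nondegenerate with positive index one, and $\deg_P(\ell^3)>0$. This gives the Hilbert series $1+h_1t+h_1t^2+t^3$ and the K\"ahler package.

In both ranks the rule is enumerative and satisfies (L1). The linear relations are spanned by the sums $\sum_{q\geq e}x_q$ with $\rho(e)=1$, so (L2) holds as well.

Finally, let $P$ be a geometric lattice. For $n=3$, \eqref{eq:FY} gives $\alpha x_p=(\alpha-x_p)^2=0$ in $\CH(P)$. For $n=4$ it gives
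\[
\alpha x_q=\alpha^2x_p=(\alpha-x_q)^3=0,\qquad x_p(\alpha-x_q)=0\ \ (p<q),\qquad\Big(\alpha-x_p-\sum_{q>p}x_q\Big)^2=0.
\]
Multiplying the last relation by $\alpha$ and by $x_p$ yields $\alpha x_p^2=-\alpha^3$ and $x_p^3=2(\nu_p-1)\alpha^3$. The other values above follow directly. So the degree maps agree, and $A(P)=\CH(P)$.
\end{proof}

\subsection{Rank at least five}
Let $n\geq5$ and $S=S_{B_n}$. Let $W\subseteq S_1$ be the span of the elements $u-\sigma u$, for $u\in S_1$ and $\sigma\in\fS_n$.

\begin{lemma}\label{lem:boolean}
The ideal of $\CH(B_n)$ generated by $W$ contains $\CH(B_n)_k$ for all $k\geq2$.
\end{lemma}

\begin{proof}
The linear relations eliminate $x_{\one}$, so the ring is generated by the $x_F$ with $F$ a nonempty proper subset of $\{1,\ldots,n\}$. Given two such sets $F$ and $G$, choose a set $F'$ of the same size as $F$ which omits an element of $G$ and contains an element outside $G$. Then $x_{F'}x_G=0$, and so $x_Fx_G=(x_F-x_{F'})x_G$.
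\end{proof}

Let $P_m$ consist of $m$ copies of $B_n$ with their least elements identified and their greatest elements identified. It is a ranked atomistic lattice. Let $P'_m$ be obtained from $P_m$ by adding a chain $q_1<\cdots<q_{n-2}$ above $\zero$, where $\rho(q_j)=j$ and $q_j$ lies below every element of rank greater than $j$.

In both posets each copy of $B_n$ is an upper subposet, and $\fS_n\wr\fS_m$ acts by automorphisms. We write $\iota_i$ for the inclusion of $S$ given by the $i$th copy.

\begin{lemma}\label{lem:orthogonal}
Let $P$ be $P_m$ or $P'_m$, and let $A(P)$ belong to a Chow theory. If $\binom m2>h_2(P)$, then $\iota_i(W)\iota_j(W)=0$ in $A(P)$ for all $i\neq j$. This inequality holds for all large $m$.
\end{lemma}

\begin{proof}
Averaging over the $l$th copy of $\fS_n$ defines an idempotent operator $e_l$ on $A(P)_2$, and these operators commute. On the subspace $W_{ij}$ spanned by $\iota_i(W)\iota_j(W)$, the operators $e_i$ and $e_j$ are zero and all the others are the identity. So the $\binom m2$ spaces $W_{ij}$ lie in distinct joint eigenspaces, and their sum is direct. They are permuted transitively by $\fS_m$. If one of them were nonzero, we would get $h_2(P)\geq\binom m2$.

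A chain in $\bar P$ meets at most one copy of $B_n$. Hence $h_2(P)$ grows linearly in $m$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}\,(ii)]
Suppose that $A(B_n)$ and $\CH(B_n)$ are equivariantly isomorphic. The isomorphism matches the images of $W$, so Lemma \ref{lem:boolean} holds for $A(B_n)$. Put $h=h_2(B_n)$. Since $d-2\geq2$, there are forms
\[
f_1,\ldots,f_h\in WS_1,\qquad f'_1,\ldots,f'_h\in WS_{d-3}
\]
whose classes are dual bases of $A(B_n)_2$ and $A(B_n)_{d-2}$. Consider the $h\times h$ matrix
\[
D(m)=\big(\deg_{P_m}\iota_1(f_uf'_v)\big)_{u,v}.
\]
As $P_1=B_n$, we have $\det D(1)=1$.

Let $m$ be large. By Lemma \ref{lem:orthogonal} and symmetry, the $mh\times mh$ matrix with entries $\deg_{P_m}(\iota_i(f_u)\,\iota_j(f'_v))$ is block diagonal, with $m$ blocks equal to $D(m)$. Its rank is at most $\dim A(P_m)_2$. Every FY monomial of degree two other than $x_{\one}^2$ belongs to exactly one copy of $B_n$, so
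\[
\dim A(P_m)_2=m(h-1)+1<mh.
\]
Therefore $\det D(m)=0$ for all large $m$.

If the theory is local, then $D(m)=D(1)$ by (L1), which is a contradiction.

Suppose that it is enumerative. Fix $p_1,\ldots,p_d$ in the first copy and a pattern $\pi$ of length $d+k$. Sort the tuples counted by $\#_\pi$ according to the set of further copies whose proper parts they meet. This gives
\[
\#_\pi(P_m;p_1,\ldots,p_d)=\sum_{j=0}^k\gamma_j\binom{m-1}{j}\qquad\text{for all } m\geq1,
\]
with $\gamma_j$ independent of $m$. Hence $\det D(m)$ is a quotient of two polynomials in $m$, whose denominator vanishes at no positive integer. The numerator vanishes for all large $m$, so it is zero. This contradicts $\det D(1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}\,(iii)]
We first show that the ranked poset $P'_m$ is Cohen--Macaulay. We use a standard consequence of the depth lemma: if two Cohen--Macaulay complexes of dimension $e$ intersect in a Cohen--Macaulay complex of dimension $e-1$, then their union is Cohen--Macaulay.

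Let $\Delta_j$ be the order complex of the elements of $P'_m$ with $j\leq\rho<n$. The complex $\Delta_{n-1}$ has dimension zero. For $1\leq j\leq n-2$, the complex $\Delta_j$ is obtained from the cone over $\Delta_{j+1}$ with apex $q_j$ by attaching one cone for each $p\in P_m$ of rank $j$. This cone is attached along its base, which is the order complex of $(p,\one)$, a sphere of dimension $n-j-2$. By descending induction, $\Delta_j$ is Cohen--Macaulay of dimension $n-j-1$. The case $j=1$ is the claim.

Now suppose that $A$ is local and $A(B_n)=\CH(B_n)$. By Lemma \ref{lem:boolean} there are $f\in WS_1$ and $f'\in WS_{d-3}$ with $f=\alpha^2$ and $f'=\alpha^{d-2}$ in $\CH(B_n)$. Since $2\leq r$, (L2) gives $\iota_1(f)=\alpha^2$ in $A(P'_m)$. For large $m$, Lemma \ref{lem:orthogonal} and (L1) now give the contradiction
\[
0=\deg_{P'_m}\big(\iota_1(f)\,\iota_2(f')\big)=\deg_{P'_m}\iota_2(\alpha^2f')=\deg_{B_n}(\alpha^d)\neq0.\qedhere
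\]
\end{proof}

\subsection{An obstruction without symmetry}
The arguments above use automorphisms. The next statement also applies to presentations that depend on arbitrary choices, and it does not assume Poincar\'e duality.

\begin{proposition}\label{prop:onepoint}
Let $L$ be a geometric lattice of rank $n\geq7$. Let $P=L\cup\{p\}$, where $p$ has weak rank $4$ and is comparable only to $\zero$ and $\one$. Let $I\subseteq S_P$ be a homogeneous ideal such that setting $x_p=0$ in $I$ gives the defining ideal of $\CH(L)$ in degrees at most two. Then $S_P/I$ does not have Hilbert series $H_P$.
\end{proposition}

\begin{proof}
Suppose that $B=S_P/I$ has Hilbert series $H_P$. The relations of $\CH(L)$ have degree at most two, so $B/(x_p)$ is a quotient of $\CH(L)$, and the two agree in degrees at most two. We have
\[
H_P-H_L=(t+t^2+t^3)(1+t+\cdots+t^{n-5})=t+2t^2+3t^3+\cdots.
\]
Thus $B/\operatorname{ann}(x_p)$, which is $x_pB$ shifted by one degree, has dimension $2$ in degree one and at least $3$ in degree two. It therefore surjects onto $\bR[u,v]/(u,v)^3$, and we may choose the coordinates so that $x_p$ maps to a multiple of $v$. Setting $v=0$ gives a graded surjection $\CH(L)\to\bR[u]/(u^3)$. As the relations have degree at most two, it lifts to a surjection $\CH(L)\to\bR[u]$. This is impossible, because $\CH(L)$ is finite-dimensional.
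\end{proof}

\begin{remark}
We leave two questions open. We do not know whether $\CH$ extends to an enumerative Chow theory on Cohen--Macaulay posets alone. We also do not know whether some Chow theory on all posets satisfies (L1) together with (L2) in every degree.
\end{remark}

\section{Growth of the coefficients of the Chow polynomial}\label{sec:growth}

For matroids, further restrictions on Chow polynomials can be found in \cite{CFL} and in \cite[Section 6]{Hak}, which also uses the supports of FY monomials. For general posets we apply the following theorem of Frankl, F\"uredi and Kalai \cite{FFK}. Suppose that the vertices of a simplicial complex are colored with $r$ colors so that no face repeats a color. If $f_k$ is the number of faces with $k$ vertices, then
\begin{equation}\label{eq:FFK}
\Big(f_{k+1}\Big/\binom{r}{k+1}\Big)^{1/(k+1)}\leq\Big(f_k\Big/\binom rk\Big)^{1/k}\qquad(1\leq k<r).
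\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
The $0/1$ vectors in $Z$ form a simplicial complex with $f_k\leq|Z_k|=g_k$. Its vertices have weak ranks between $2$ and $n-1$, and the weak ranks of two vertices of a face differ by at least two. So $p\mapsto\lfloor\rho(p)/2\rfloor$ is a coloring as above. Every other element of $Z_{k+1}$ is obtained from an element of $Z_k$ by raising one of its at most $k$ nonzero coordinates. Hence $g_{k+1}\leq f_{k+1}+kg_k$, and \eqref{eq:FFK} gives the inequality.

For optimality, take the ranked poset with $m$ elements of each rank $2,4,\ldots,2r$ and one element of every other rank, in which any two elements of different ranks are comparable. The indicator vector of every chain with ranks in $\{2,4,\ldots,2r\}$ lies in $Z$. Thus $g_k=\binom rkm^k+O(m^{k-1})$ for $1\leq k\leq r$, and the ratio of the two sides of the inequality tends to $1$ as $m\to\infty$.
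\end{proof}

The $\SI$-property bounds $g_{k+1}$ by $(1+o(1))\,k!^{1+1/k}g_k^{1+1/k}/(k+1)!$. Theorem \ref{thm:main3} multiplies this constant by $(r-k)/\big(r(r-1)\cdots(r-k+1)\big)^{1/k}$, which is less than one.

\begin{example}
For $n=5$ we obtain $g_2\leq g_1^2/4+g_1$. The $\SI$-sequence $(1,7,28,7,1)$ has $g_1=6$ and $g_2=21>15$, so it is not the coefficient sequence of a Chow polynomial.
\end{example}

\end{document}
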